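\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\hel}{\mathfrak{h}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{The critical temperature of semidirected random polymers.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walks, random potential, Lyapounov norms, strong disorder,
critical point, relative entropy}
\maketitle

\begin{abstract}
We compare the quenched and annealed point-to-hyperplane Lyapounov norms of a
random walk in a nonnegative i.i.d.\ potential. We prove that, when either the
dimension or the mass is large, a single critical temperature separates the
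phase where the norms agree from the phase where they differ. This holds for
every disorder with a finite second moment. We also locate the transition, to
leading order in high dimensions, by an entropy condition. In these regimes
this answers two questions of Zygouras.
\end{abstract}

\section{Introduction}
Let $(X_n)$ be a simple random walk on $\ZZ^d$, $d\geq2$, started at the
origin, with expectation $E$, and let $T_L:=\inf\{n\colon X_n\cdot\hat e_1=L\}$.
A {\it potential of mass $\lambda>0$} is an i.i.d.\ family
$V=(V_x)_{x\in\ZZ^d}$, with law $\PP$, such that $V_x\geq\lambda$ and
$\EE[V_x^2]<\infty$. The semidirected polymer is the walk up to time $T_L$,
reweighted by the potential that it collects. Its quenched and annealed
Lyapounov norms in direction $\hat e_1$ are
\begin{align*}
\alpha^*(V)&:=-\lim_{L\to\infty}\frac1L\log
E\big[e^{-\sum_{n=1}^{T_L}V_{X_n}}\big],\\
\beta^*(V)&:=-\lim_{L\to\infty}\frac1L\log
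\EE E\big[e^{-\sum_{n=1}^{T_L}V_{X_n}}\big].
\end{align*}
The first limit exists a.s.\ and is deterministic, see \cite{Ze,Z2}. We speak
of {\it weak disorder} if $\alpha^*=\beta^*$ and of {\it strong disorder} if
$\alpha^*>\beta^*$. The main example is $V=\lambda+\beta\omega$, where
$\omega\geq0$ is not constant and $\beta$ is the inverse temperature.

The two ends of the temperature axis are understood. For $d\geq4$ and small
$\beta$ the disorder is weak \cite{F,Z1,IV1}. Zygouras \cite{Z2} proved that
it is strong for all $\beta>0$ when $d=2,3$. He also proved that it is strong
for large $\beta$ in any dimension, if $\operatorname{essinf}\omega=0$ and
$\PP(\omega=0)$ is below the site percolation threshold. See \cite{IV2} for a
review. Two questions are raised in \cite{Z2} about the temperatures in
between. Are the two phases separated by one critical value of $\beta$? How
does the transition depend on the law of the disorder and on the dimension?

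For directed polymers the first question was answered by Comets and Yoshida
\cite{CY}, and much more is now known about the critical point \cite{JL}. The
monotonicity argument of \cite{CY} rests on the Harris--FKG inequality and on
the fact that the annealed law of the path does not depend on $\beta$. It has
been extended to directed polymers with a fixed tilt \cite{KMN}, and to random
walks in random environment at extremal velocities, where paths are directed
\cite{BMRS}. For semidirected polymers the annealed path is self-attractive,
and both its drift and its self-attraction change with $\beta$. We know of no
earlier monotonicity result in this setting. Our main result is a comparison
principle.

\begin{theorem}\label{T1}
There are $d_0(\lambda)<\infty$, for each $\lambda>0$, and an absolute constant
$\lambda_0$ with the following property. Assume that
\[
\text{A. }\ d\geq d_0(\lambda),\qquad\text{or}\qquad
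\text{B. }\ \lambda\geq\lambda_0\ \text{ and $d\geq2$ is arbitrary.}
\]
Let $V$ and $V'_x=V_x+\psi(V_x)$ be potentials of mass $\lambda$, where
$\psi\geq0$ is nondecreasing. If the disorder is weak for $V'$, then it is
weak for $V$.

In particular, for $V=\lambda+\beta\omega$ there is $\beta_c\in[0,\infty]$
such that $\alpha^*=\beta^*$ for $\beta\leq\beta_c$ and $\alpha^*>\beta^*$ for
$\beta>\beta_c$. Moreover, $\beta_c$ does not increase when the mass is
increased.
\end{theorem}

Neither $d_0$ nor $\lambda_0$ depends on the law of the disorder. By the
results quoted above, $\beta_c>0$ exactly when $d\geq4$. To address the second
question we set
\[
q:=\EE[e^{-V_0}],\qquad \xi:=e^{-V_0}/q,\qquad s:=\EE[\xi\log\xi],\qquad
s^+:=\EE[\xi\log_+\xi].
\]
Note that $s\leq s^+\leq\min(s+1/e,\,\log(1/q))$.

\begin{theorem}\label{T2}
Fix $\lambda>0$ and $\epsilon\in(0,1)$. For all large $d$, and all potentials
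of mass $\lambda$ with $q\geq(\log d)^{-2}$, the following hold.

A. If $s^+\leq(1-\epsilon)\,q\log d$, then the disorder is weak.

B. If $s\geq(1+\epsilon)\,q\log d$, then the disorder is strong.
\end{theorem}

\begin{theorem}\label{T3}
Let $V=\lambda+\beta\omega$, with $\lambda>0$ fixed, and let
$p:=\PP(\omega=0)$.

A. If the law of $\omega$ is fixed and $p=0$, then $\beta_c<\infty$ for large
$d$, and
\[
\frac{s(\beta_c)}{q(\beta_c)}=(1+o(1))\log d,\qquad d\to\infty.
\]

B. Fix $\epsilon\in(0,1)$. For all large $d$, and all laws with
$\operatorname{essinf}\omega=0$,
\[
\beta_c=\infty\ \text{ if }\ p\geq(1+\epsilon)e^{\lambda}\frac{\log\log d}{\log d},
\qquad
\beta_c<\infty\ \text{ if }\ p\leq(1-\epsilon)e^{\lambda}\frac{\log\log d}{\log d}.
\]
\end{theorem}

For example, $\beta_c\sim e^{-\lambda}\log d/\log\log d$ if $\omega$ is a
standard exponential variable, while $\beta_c\sim a^{-1}\log\log d$ if
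$\operatorname{essinf}\omega=a>0$. Part B identifies the density of zeros at
which the strong disorder phase disappears. It lies far above the percolation
threshold, of order $1/d$, which appears in \cite{Z2}.

The existence of $\beta_c$ remains open when $4\leq d<d_0(\lambda)$ and
$\lambda<\lambda_0$. As in \cite{Z2}, we treat only the direction $\hat e_1$.

Several of our tools are borrowed. Size-biasing along a planted path was used
for directed polymers by Birkner \cite{B}. The criterion for strong disorder in
Proposition \ref{crit} adapts \cite{KP,CV}. Translating the future of the
environment relative to its past is the device behind Junk's comparison theorem
for directed models \cite{J}. Section \ref{high} uses fractional moments as in
the theory of pinning \cite{DGLT,BS}. The new ingredient is a differential
inequality for the entropy of the size-biased environment, Proposition
\ref{main}.

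Section \ref{prelim} recalls the renewal structure and expresses strong
disorder in terms of entropy. Theorem \ref{T1} is proved in Section
\ref{comp}. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{high},
and the proof of Theorem \ref{T2} does not use Section \ref{comp}.

Unless we say otherwise, constants $C$ depend only on
$\lambda_*:=\min(\lambda,1)$ and may change from line to line. Steps
$\hat e_1$ are called forward, steps $-\hat e_1$ backward, and all other steps
transversal. Layer $n$ is the set $\{x\colon x\cdot\hat e_1=n\}$.

\section{Notation and preliminary results.}\label{prelim}
Put $w_x:=e^{-V_x}$, $\xi_x:=w_x/q$ and $m_j:=\EE[w_0^j]$. A {\it bridge} of
span $\ell=\ell(\gamma)$ and length $|\gamma|$ is a nearest neighbour path
$\gamma$ from the origin such that
$0\leq\gamma_i\cdot\hat e_1<\gamma_{|\gamma|}\cdot\hat e_1=\ell$ for
$i<|\gamma|$. We write its endpoint as $(\ell,v(\gamma))$, and we allow the
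empty bridge $\emptyset$. Let $N_\gamma(y)$ be the number of visits to $y$
before time $|\gamma|$. The sites of $\gamma$ are those with $N_\gamma(y)>0$.

A bridge is {\it irreducible} if it is not the concatenation of two nonempty
bridges. Such a bridge makes at least $\ell-1$ backward steps. Every bridge
splits uniquely into irreducible {\it pieces}, whose sites lie in disjoint sets
of layers. The letter $\pi$ always denotes an irreducible bridge. With
$b:=\beta^*(V)$, define
\[
Y(\gamma):=e^{b\ell(\gamma)}(2d)^{-|\gamma|}\prod_yw_y^{N_\gamma(y)},\qquad
\pp(\gamma):=\EE Y(\gamma),\qquad\zeta_\gamma:=Y(\gamma)/\pp(\gamma).
\]
The weight $\pp$ is multiplicative over pieces. Under $\zeta_\gamma\,d\PP$,
with expectation $\EE_\gamma$, the potential is still a product measure.
Finally, let
\[
Z_L:=\sum_{\ell(\gamma)=L}Y(\gamma),\quad U(L):=\EE Z_L,\quad
W_L:=\frac{Z_L}{U(L)},\quad J(L):=\EE[W_L\log W_L].
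\]
We use the following known facts, see \cite[Section 2]{Z2} and \cite{F}.

\begin{proposition}\label{known}
Almost surely, $L^{-1}\log Z_L\to\beta^*-\alpha^*$. Moreover,
$\sum_\pi\pp(\pi)=1$, and $|\pi|$ has an exponential moment under $\pp$.
\end{proposition}

Thus $U$ is a renewal sequence, $U\leq1$ and $\inf_LU(L)>0$. Let
$H(\pp):=-\sum_\pi\pp(\pi)\log\pp(\pi)$. Since
$\sum_\pi(2d)^{-|\pi|}2^{-\ell(\pi)}\leq1$, Gibbs' inequality gives
\begin{equation}\label{Hcrude}
H(\pp)\leq\log(4d)\sum_\pi|\pi|\pp(\pi).
\end{equation}

\begin{proposition}\label{crit}
(i) In strong disorder, $\liminf_LJ(L)/L>0$.

(ii) In weak disorder, $J(L)=O(\log L)$ and $s\leq H(\pp)$.
\end{proposition}
\begin{proof}
Constants in this proof may depend on $V$ and $d$.

(i) Let $F:=\log(e^{-bL}Z_L)\leq0$, and let $\bar N(y)$ be the mean of
$N_\gamma(y)$ under the quenched measure $Y(\gamma)/Z_L$. The excursions from
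$y$ to $y$ have total weight at most $e^{-\lambda}$, so $\bar N(y)\leq C$.
Jensen's inequality gives $\lambda\sum_y\bar N(y)\leq-F$. Let $F^y$ be obtained
by replacing $V_y$ with an independent copy $V_y'$. By convexity,
$F-F^y\leq\bar N(y)V'_y$. Hence $\sum_y\EE[(F-F^y)_+^2\,|\,V]\leq-CF$.

The modified logarithmic Sobolev inequality \cite[Theorem 6.15]{BLM} implies
that $\Lambda(t):=\log\EE e^{tF}$ satisfies
\[
t\Lambda'-\Lambda\leq t^2e^{-\Lambda}\sum_y\EE[e^{tF}(F-F^y)_+^2]
\leq-Ct^2\Lambda',\qquad t>0.
\]
So $(1+Ct)\Lambda(t)/t$ is nonincreasing, and $\Lambda(t)\leq t\,\EE F/(1+Ct)$.
(One first confines the bridges to a finite box and then lets the box grow.)
By Fatou's lemma, $\limsup\EE F/L\leq-\alpha^*$. Therefore, if $\alpha^*>b$
and $t$ is small, $\EE W_L^t$ decays exponentially. It remains to note that
$J(L)\geq-(1-t)^{-1}\log\EE W_L^t$, by Jensen's inequality under $W_L\,d\PP$.

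(ii) Fix $L\geq1$. A {\it block} is a sequence of pieces, stopped as soon as
its span is at least $L$. Partition the blocks into classes $c$, such that all
blocks of a class have the same endpoint. Let $\ell_c$ be the span of the class
and $Y_c$ its total weight, so that $\sum_c\EE Y_c=1$. We claim that
\begin{equation}\label{KPc}
\sum_c\EE[Y_c\log Y_c]>0\quad\Longrightarrow\quad\alpha^*>\beta^*.
\end{equation}
There are at most $(2d)^n$ pieces of length $n$. So Proposition \ref{known}
shows that $\sum_ce^{\epsilon\ell_c}\EE Y_c^\theta$ is finite for
$(\theta,\epsilon)$ near $(1,0)$ with $\theta\le1$. The sum in \eqref{KPc} is
its left derivative in $\theta$ at $(1,0)$. If it is positive, we can choose
$\theta<1$ and $\epsilon>0$ with $\sum_ce^{\epsilon\ell_c}\EE Y_c^\theta<1$.
Split a bridge of span $M$ into blocks and a remainder of span less than $L$.
These use disjoint layers, so subadditivity of $x\mapsto x^\theta$ gives
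$\EE Z_M^\theta\leq Ce^{-\epsilon M}$. This proves \eqref{KPc}.

First take $L=1$, with each piece forming its own class. The entropy of
$w_0^j/m_j$ increases with $j$, so $\EE[\zeta_\pi\log\zeta_\pi]\geq s$. The sum
in \eqref{KPc} is then at least $s-H(\pp)$.

Next take $L$ arbitrary, with one class for each endpoint. The endpoint of a
block has mean norm $O(L)$, hence entropy $O(\log L)$. The classes of span
exactly $L$ add up to $Z_L$. By convexity of the entropy, the sum in
\eqref{KPc} is at least $U(L)J(L)-O(\log L)$.
\end{proof}

We need two estimates on $\pp$. Let $\sigma$ be the piece that consists of one
forward step, so that $p_0:=\pp(\sigma)=e^bq/2d\leq1$. Let $\cS$ be the set of
all other self-avoiding pieces, and $\cL$ the set of pieces that are not
self-avoiding. A bridge is {\it straight} if it is $\sigma^k$ for some $k$. A
self-avoiding piece of span one is {\it flat}, and a flat piece of length two
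is a {\it kink}. For a self-avoiding bridge $\eta$,
\begin{equation}\label{saw}
\pp(\eta)=p_0^{\ell(\eta)}(q/2d)^{|\eta|-\ell(\eta)},\qquad
\zeta_\eta=\prod_{y\in\eta}\xi_y.
\end{equation}

The first estimate concerns high dimensions. Let $\pp^*(\pi)\geq\pp(\pi)$ be
obtained from $\pp(\pi)$ by replacing each factor $m_j$, $j\geq1$, with
$qe^{-\lambda(j-1)}$.

\begin{lemma}\label{Lhigh}
If $d\geq C$, then
$\sum_{\pi\text{ not flat}}\pp^*(\pi)\,d^{\ell(\pi)-1}e^{\lambda_*|\pi|/2}\leq C/d$.
The flat pieces of length $n$ have total weight at most $p_0q^{n-1}$.
Consequently, $p_0\geq(1-q)(1-C/d)$.
\end{lemma}
\begin{proof}
A piece has at least $\ell$ sites, so
$\pp^*(\pi)\leq(e^{-\lambda}/2d)^{|\pi|-\ell}$. There are at most
$n^2(2d)^{n-2}$ pieces of span one and length $n$ that are not self-avoiding.
Together they contribute at most $C/d$. A piece with $j\geq1$ backward steps
has $\ell\leq j+1$, and it has $\ell+2j\leq3j+1$ steps that are not
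transversal. Each of these steps is preceded by a run of transversal steps,
whose total weight is at most $\sum_ie^{-\lambda i/2}$. Such pieces therefore
contribute at most $C^j(2d)^{-2j}d^j$, and we sum over $j$. The other two
claims follow from \eqref{saw} and $\sum_\pi\pp(\pi)=1$.
\end{proof}

The second estimate concerns small $q$. For $\pi\in\cL$ let $\eta=\eta(\pi)$
be its chronological loop erasure. This is a self-avoiding bridge with the same
endpoint, possibly reducible. Set
\[
\bar\pp(\pi):=\pp(\eta)\Big(\frac{e^{-\lambda}}{2d}\Big)^{|\pi|-|\eta|}\geq\pp(\pi),
\qquad\rho:=\frac{e^{-2\lambda}}{d}.
\]
Put $\kappa(\eta):=1$ if $\eta$ is straight, and $\kappa(\eta):=1/q$ otherwise.

\begin{lemma}\label{Lsmall}
For each $M\geq1$ there is $C_M$ such that, if $q+e^{-\lambda}/d\leq1/C_M$,
then
\[
\sum_{\pi\in\cS}\pp(\pi)M^{|\pi|}\leq C_Mq,\qquad
\sum_{\pi\in\cL}\bar\pp(\pi)\,|\pi|^6M^{|\eta(\pi)|}\kappa(\eta(\pi))\leq C_M\rho.
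\]
\end{lemma}
\begin{proof}
Consider the self-avoiding bridges of span $\ell$ with exactly $j$ steps that
are not forward. Their length is at most $\ell+2j$, and there are at most
$2^{\ell+2j+1}(2d)^j$ of them. By \eqref{saw}, their sum satisfies
\begin{equation}\label{count}
\sum\pp(\eta)M^{|\eta|}\leq2(2M)^{\ell+2j}q^j.
\end{equation}
In $\cS$ we have $j\geq1$ and $\ell\leq j+1$, which gives the first bound.

A piece $\pi$ with loop erasure $\eta$ is obtained by inserting a closed walk
at each site of $\eta$. These walks are not all trivial, and together they make
at least $\ell-1-j$ backward steps. Give each step of a closed walk the weight
$e^{-\lambda+\lambda_*/2}/2d$, with an extra factor $\Lambda:=48M$ for each
backward step. Let $G$ be the total weight of closed walks. We may equally give
the factor $\sqrt\Lambda$ to each forward and each backward step. The total
weight of one step is then at most
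$x:=e^{-\lambda+\lambda_*/2}(1+\sqrt\Lambda/d)$, and $x\leq e^{-\lambda_*/4}$
if $e^{-\lambda}/d$ is small. The last step of a closed walk is determined by
the others, so
\[
G-1\leq\sqrt\Lambda\,\frac{e^{-\lambda+\lambda_*/2}}{2d}\sum_{n\geq1}x^n
\leq C\Lambda\rho\leq1.
\]
Since $|\pi|^6\leq Ce^{|\eta|}e^{\lambda_*(|\pi|-|\eta|)/2}$, we obtain
\[
\sum_{\pi\colon\eta(\pi)=\eta}|\pi|^6\bar\pp(\pi)
\leq C\pp(\eta)e^{|\eta|}\Lambda^{j+1-\ell}(G^{|\eta|}-1)
\leq C\rho\,\pp(\eta)\,12^{|\eta|}\Lambda^{j+2-\ell}.
\]
By \eqref{count}, the second sum in the lemma is at most
\[
C\rho\sum_{\ell,j}\Lambda^{j+2-\ell}(24M)^{\ell+2j}q^{(j-1)_+},
\]
and this series converges for small $q$.
\end{proof}

A union bound over the piece that straddles level $L$ gives
$1-U(L)\leq\sum_\pi(\ell(\pi)-1)\pp(\pi)$. Hence, if $q+e^{-\lambda}/d$ is
small enough,
\begin{equation}\label{half}
\sum_{\pi\neq\sigma}|\pi|\pp(\pi)\leq\tfrac18,\qquad p_0\geq\tfrac12,\qquad
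\tfrac12\leq U\leq1.
\end{equation}

\section{Comparison of Lyapounov norms.}\label{comp}
Let $V^t:=V+t\psi(V)$, $t\in[0,1]$. All the quantities above now depend on $t$.
We set $m:=\EE[\xi\,\psi(V_0)]$, and we may assume that $m>0$. Then $q'=-mq$.
Also $s'=-\EE[\xi(\psi(V_0)-m)\log\xi]\geq0$, because $\psi(V_0)$ and $\xi$ are
monotone in opposite directions. For $z\in[\frac12,1)$ define
\[
A_z:=(1-z)^2\sum_{L\geq0}z^LU(L)J(L).
\]

\begin{proposition}\label{main}
There is $\epsilon_0=\epsilon_0(\lambda_*)>0$ such that, if
\begin{equation}\label{hyp}
q+\frac{e^{-\lambda}}{d}\,(s+\log2d)\leq\epsilon_0\qquad\text{for all }t\in[0,1],
\end{equation}
then $A_z'\geq-CmA_z$ on $(0,1)$, for every $z\in[\frac12,1)$. Consequently,
$q^{-C}A_z$ is nondecreasing on $[0,1]$.
\end{proposition}

We first show how this gives the theorem.

\medskip
{\bf Proof of Theorem \ref{T1}.} Suppose that the disorder is weak for
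$V'=V^1$. In case A, if $q(V)\geq\epsilon_0/2$, then
$s^+(V)\leq\log(2/\epsilon_0)$. For large $d$ the disorder is then weak for
$V$, by Theorem \ref{T2}A. So in case A we may assume that $q<\epsilon_0/2$
for all $t$. In case B we have $q\leq e^{-\lambda_0}$.

In both cases \eqref{half} holds, if $d_0$ and $\lambda_0$ are large.
Proposition \ref{crit}(ii) and \eqref{Hcrude} give $s\leq2\log4d$ at $t=1$, and
hence for all $t$. Thus \eqref{hyp} holds, after enlarging $d_0$ and
$\lambda_0$. By Proposition \ref{crit}(ii), $A_z\to0$ as $z\uparrow1$ at $t=1$.
By Proposition \ref{main} the same is true at $t=0$. Proposition \ref{crit}(i)
now excludes strong disorder for $V$.

Raising $\beta$ or $\lambda$ in $\lambda+\beta\omega$ corresponds to an affine
$\psi$. Both norms are finite and concave in $\beta$, hence continuous on
$(0,\infty)$. So equality holds at $\beta_c$ too. \hfill$\Box$

\medskip
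The idea behind Proposition \ref{main} is as follows. The density $W_L$
describes an environment in which an annealed path has been planted. Raising
the potential has two effects. It strengthens the signal along the path, and
this increases $J$ by Harris' inequality. It also changes the law of the path.
When $q$ is small, the second effect is, to leading order, the insertion of
extra copies of $\sigma$, and each copy adds entropy. The difficulty is that
this gain can be arbitrarily small near the transition. Every error must
therefore be bounded by a small multiple of the gain itself.

\subsection{The derivative of the entropy.}
We assume \eqref{hyp}, and therefore \eqref{half}. For probability densities
$F,G$ with respect to $\PP$ write
\[
K(F|G):=\EE[G\,\varphi(F/G-1)],\qquad
\hel(F,G):=\EE(\sqrt F-\sqrt G)^2,
\]
where $\varphi(x):=(1+x)\log(1+x)-x$. Thus $K$ is the relative entropy and
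$\sqrt\hel$ is a metric. We have
\begin{equation}\label{KH}
\hel\leq K,\qquad K(F|G)\leq C\log(eM)\,\hel(F,G)\quad\text{if }F\leq MG.
\end{equation}

For $x\in\ZZ^{d-1}$, let $f_n(x)$ be the total weight $Y$ of the bridges that
end at $(n,x)$. Let $g_{n'}(n,x)$ and $\zeta_\gamma^{(n,x)}$ be the translates
of $Z_{n'}$ and $\zeta_\gamma$ to the starting point $(n,x)$. For a bridge
$\gamma$ with endpoint $(\ell,v)$, and for $n,n'\geq0$, define the densities
\begin{align*}
W_{n,\gamma,n'}&:=\frac1{U(n)U(n')}\sum_xf_n(x)\,\zeta_\gamma^{(n,x)}\,
g_{n'}(n+\ell,x+v),\\
W^{\ell,v}_{n,n'}&:=\frac1{U(n)U(n')}\sum_xf_n(x)\,g_{n'}(n+\ell,x+v).
\end{align*}
The first is the law of the environment when the planted path contains
$\gamma$ at level $n$. The second is its conditional expectation given the
potential outside the layers $n,\dots,n+\ell-1$. The key observation is that
{\it the joint law of the terms of $W^{\ell,v}_{n,n'}$ does not depend on
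$(\ell,v)$}. In particular,
$j(n,n'):=\EE[W^{\ell,v}_{n,n'}\log W^{\ell,v}_{n,n'}]$ does not depend on
$(\ell,v)$. Conditioning on $f_n$ and using convexity, we see that
$0\leq j(n,n')\leq J(n)+J(n')$.

When $n,n'$ are understood, we write $W_\gamma$, $W^0$ and $W$ for
$W_{n,\gamma,n'}$, $W^{\ell,v}_{n,n'}$ and $W_{n+\ell+n'}$. Note that
$W_\gamma\leq4W/\pp(\gamma)$. Define the following functions of $(n,n')$:
\[
O_\gamma:=K(W_\gamma|W^0),\quad D_\gamma:=K(W_\gamma|W),\quad
h_\gamma:=\hel(W_\gamma,W),\quad u_\gamma:=O_\gamma-D_\gamma.
\]
They satisfy
\begin{equation}\label{udef}
\EE[W_\gamma\log W]=j+u_\gamma.
\end{equation}
Both $O_\gamma$ and $D_\gamma$ are at most $C(1+|\gamma|)\log(2d/q)$. This
justifies the rearrangements of series below. We average over $(n,n')$ by
\[
\av X:=(1-z)^2\sum_{n,n'\geq0}z^{n+n'}U(n)U(n')X(n,n').
\]
By \eqref{half}, and by the bound on $j$,
\begin{equation}\label{shift}
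\av{X(\cdot+k,\cdot)}\leq2^{k+1}\av X\quad\text{for }X\geq0,\qquad
(1-z)\av j\leq2A_z.
\end{equation}

Let $I(\gamma):=\sum_yN_\gamma(y)\EE_\gamma[\psi(V_y)]$. It is additive over
pieces. Tilting by a higher power of $w$ lowers the mean of $\psi(V)$, so
$0\leq I(\gamma)\leq m|\gamma|$, with equality on the right if $\gamma$ is
self-avoiding. The tail bounds of Lemma \ref{Lsmall} are uniform in $t$. We can
therefore apply the implicit function theorem to $\sum_\pi\pp(\pi)=1$. It shows
that $b$ is continuous on $[0,1]$, and that
$b'=\sum\pp(\pi)I(\pi)/\sum\pp(\pi)\ell(\pi)$. By \eqref{half},
$b'/m\in[\frac34,\frac54]$. Set
\[
a(\pi):=\frac{I(\pi)-b'\ell(\pi)}m,\qquad\text{so that}\quad
\sum_\pi\pp(\pi)a(\pi)=0,\quad|a(\pi)|\leq2|\pi|.
\]

\begin{proposition}\label{sign}
If $\epsilon_0$ is small enough, then
$\sum_\pi\pp(\pi)z^{\ell(\pi)}\big(a(\pi)-\tfrac12\big)\av{u_\pi}\leq0$.
\end{proposition}

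{\bf Proof of Proposition \ref{main}, given Proposition \ref{sign}.} We have
$Z_L\leq e^{bL}$, and Jensen's inequality gives
$|Z_L'|\leq Z_L\big(b'L+(bL-\log Z_L)/t\big)$. So we may differentiate under
the expectation, and $(UJ)'(L)=O(L^2)$ locally uniformly in $t\in(0,1)$.
Continuity of $A_z$ on $[0,1]$ follows by bounded convergence. Now
\[
(UJ)'(L)=\EE[Z_L'\log W_L]=\sum_{\ell(\gamma)=L}\pp(\gamma)\,
\EE_\gamma\Big[\Big(b'L-\sum_yN_\gamma(y)\psi(V_y)\Big)\log W_L\Big].
\]
Since $\log W_L$ is decreasing in $V$, Harris' inequality under $\EE_\gamma$
bounds this from below by
$\sum_\gamma\pp(\gamma)(b'L-I(\gamma))\EE_\gamma[\log W_L]$. We write
$b'L-I(\gamma)$ as a sum over the pieces of $\gamma$, use \eqref{udef}, and sum
over $L$. This gives
\begin{equation}\label{der}
A_z'\geq-m\sum_\pi\pp(\pi)z^{\ell(\pi)}a(\pi)\big(\av j+\av{u_\pi}\big).
\end{equation}
Since $a$ has mean zero, $|\sum\pp(\pi)z^{\ell(\pi)}a(\pi)|\leq C(1-z)$. By
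\eqref{shift}, the terms with $\av j$ contribute at least $-CmA_z$.

Next, for $n'\geq1$ we decompose according to the piece that starts at level
$n$:
\[
U(n')W_{n,\emptyset,n'}=\sum_{\ell(\pi)\leq n'}\pp(\pi)\,U(n'-\ell(\pi))\,
W_{n,\pi,n'-\ell(\pi)}.
\]
Multiply by $\log W_{n+n'}$, take expectations, and sum over $n,n'$. Since
$u_\emptyset=-D_\emptyset\leq0$, we get
$\sum\pp(\pi)z^{\ell(\pi)}(\av j+\av{u_\pi})\leq\av j$. Therefore
\begin{equation}\label{balance}
\sum_\pi\pp(\pi)z^{\ell(\pi)}\av{u_\pi}
\leq(1-z)\av j\sum_\pi\ell(\pi)\pp(\pi)\leq CA_z.
\end{equation}
Write $a=(a-\frac12)+\frac12$ in the remaining terms of \eqref{der}, and apply
Proposition \ref{sign} and \eqref{balance}. \hfill$\Box$

\subsection{Proof of Proposition \ref{sign}.}
All errors will be compared with the finite quantity
\[
B:=\av{O_\sigma}+X+\delta,\qquad
X:=\sum_{\pi\in\cS}\ell(\pi)z^{\ell(\pi)}\pp(\pi)\av{D_\pi},\qquad
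\delta:=\av{h_\sigma}+\av{h_\emptyset}.
\]
The constants $C$ in the estimates below do not depend on $\epsilon_0$, which
is chosen last.

A piece with loops can carry a much stronger signal than its loop erasure. We
therefore dilute it. For $\pi\in\cL$ and $\eta=\eta(\pi)$, let
\[
\tau:=\frac{\pp(\pi)}{\bar\pp(\pi)},\qquad
\chi:=\prod_y(e^\lambda w_y)^{N_\pi(y)-N_\eta(y)}\in[0,1].
\]
Then $\tau\zeta_\pi=\zeta_\eta\chi$. We define
\[
\tilde\zeta_\pi:=(1-\tau)\zeta_\eta+\tau\zeta_\pi=\zeta_\eta(1-\tau+\chi),
\qquad\tilde W_\pi:=(1-\tau)W_\eta+\tau W_\pi,
\]
and $\tilde O_\pi:=K(\tilde W_\pi|W^0)$.

\begin{lemma}\label{blank}
For $k\geq1$, $\av{\hel(W^{k,0}_{n,n'},W^{0,0}_{n+k,n'})}\leq C^kB$.
\end{lemma}
\begin{proof}
For $k=1$, pass through $W_{n,\sigma,n'}$ and $W_{n+1+n'}$. The triangle
inequality gives the bound $3(O_\sigma+h_\sigma+h_\emptyset(\cdot+1,\cdot))$.
For general $k$, pass through $W^{k-i,0}_{n+i,n'}$, $0\leq i\leq k$. After
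deleting the layers on which neither density depends, two consecutive densities
have the joint law of $(W^{1,0}_{n+i,n'},W^{0,0}_{n+i+1,n'})$. Now use
\eqref{shift}.
\end{proof}

\begin{lemma}\label{pattern}
For every nonempty self-avoiding bridge $\eta$, and every $\pi\in\cL$,
\[
\av{O_\eta}\leq C^{|\eta|}B,\qquad
\av{\tilde O_\pi}\leq|\pi|^5C^{|\eta(\pi)|}B.
\]
\end{lemma}
\begin{proof}
Let $\Phi(x):=|x|\log(1+|x|)$. This function is even and convex, it satisfies
$\Phi(cx)\leq c^2\Phi(x)$ for $c\geq1$, and $\Phi/2\leq\varphi\leq2\Phi$ on
$[-1,\infty)$. Since $\Phi'$ is concave on $[0,\infty)$, we have
$\Phi(x+y)\leq\Phi(x)+\Phi'(x)y+2\Phi(y)$. This gives the von Bahr--Esseen type
inequality
\begin{equation}\label{vBE}
\EE\,\Phi\Big(\sum_i\Delta_i\Big)\leq2\sum_i\EE\,\Phi(\Delta_i)
\end{equation}
for martingale differences $\Delta_i$.

Let $\mu(x)$ be the $x$-th term of $W^0$ divided by $W^0$. The pair
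$(W^0,\mu)$ is independent of the layers used by $\gamma$, its law does not
depend on $\gamma$, and
\[
O_\gamma=\EE\Big[W^0\varphi\Big(\sum_x\mu(x)\big(\zeta_\gamma^{(n,x)}-1\big)\Big)\Big].
\]
With $\xi_1,\xi_2,\dots$ fresh independent copies of $\xi$, put
\[
S_k:=\EE\Big[W^0\sum_x\Phi\big(\mu(x)\,\xi_1\cdots\xi_{k-1}(\xi_k-1)\big)\Big].
\]
By Jensen's inequality, $S_k$ is nondecreasing in $k$. The entropy relative to
a product measure is at least the sum of the entropies of the marginals. This
fact, and two applications of \eqref{vBE}, give respectively
\begin{equation}\label{SO}
S_1\leq2O_\sigma,\qquad O_{\sigma^k}\leq8(S_1+\dots+S_k).
\end{equation}

{\bf Estimate on $S_k$.} Let $k\geq2$, $W^0=W^{k-1,0}_{n,n'}$ and
$W':=W^{0,0}_{n+k-1,n'}$. Let $c(x)$ and $c'(x)$ be the $x$-th terms of
$W_{n,\sigma^{k-1},n'}$ and of $W'$. By \eqref{half}, $c(x)\leq2^kc'(x)$. With
$T_x:=c(x)|\xi_k-1|$ we have $S_k=\EE\sum_xT_x\log(1+T_x/W^0)$. With
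$M:=W'/W^0$,
\[
\log(1+T_x/W^0)\leq2\log(1+T_x/W')+1_{\{M>2\}}\log M.
\]
The first term contributes at most $2\cdot4^kS_1(n+k-1,n')$. For the second,
use $\EE|\xi_k-1|\leq2$ and Young's inequality
$r\log M\leq\varphi(r-1)+M-1$, with $r=W_{\sigma^{k-1}}/W^0$. Since
$M-1\leq C(\sqrt M-1)^2$ for $M>2$, this term contributes at most
$2O_{\sigma^{k-1}}+C\hel(W',W^0)$. By \eqref{shift}, \eqref{SO} and Lemma
\ref{blank}, we conclude that $\av{S_k}\leq C^kB+16\sum_{i<k}\av{S_i}$. By
induction, $\av{S_k}\leq C^kB$ with a larger $C$.

{\bf Estimate on $\tilde O_\pi$.} The variable $\tilde\zeta_\pi$ has mean one
and depends on at most $R:=|\pi|$ sites. Each transversal translate of this set
of sites meets fewer than $R^2$ others. So the translates can be split into
$R^2$ classes, each consisting of disjoint sets. Convexity over the classes,
and \eqref{vBE} within each class, give
\[
\tilde O_\pi\leq4R^2\,\EE\Big[W^0\sum_x
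\Phi\big(\mu(x)(\tilde\zeta_\pi^{(n,x)}-1)\big)\Big].
\]
Since $e^\lambda w_y\leq1$ and $e^\lambda q\leq1$, replacing $\xi_y$ with an
independent copy $\xi_y'$ changes $\tilde\zeta_\pi$ by at most
\[
2R\,|\xi_y-\xi_y'|\prod_{y'\in\eta,\ y'\neq y}\xi_{y'}.
\]
Write $\tilde\zeta_\pi-1$ as a sum of at most $R$ martingale differences, one
for each site. Then \eqref{vBE} and Jensen's inequality give
$\tilde O_\pi\leq CR^5S_{|\eta|+1}$. The same argument gives
$O_\eta\leq C|\eta|^3S_{|\eta|}$.
\end{proof}

\begin{lemma}\label{hbound}
For every nonempty self-avoiding bridge $\eta$,
$\av{h_\eta}\leq C^{|\eta|}\kappa(\eta)B$.
\end{lemma}
\begin{proof}
Let $e$ be a transversal unit vector, and let $\pi_e$ be the kink with
$v(\pi_e)=e$. The kinks have total weight at least $q/4$, and by symmetry they
all have the same $D$. Hence $\av{D_{\pi_e}}\leq8X/q$. Passing through
$W_{\pi_e}$, $W$ and $W_\sigma$, we get
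\[
\av{\hel(W^{1,e},W^{1,0})}\leq4\av{O_{\pi_e}+D_{\pi_e}+h_\sigma+O_\sigma}
\leq CB/q.
\]
By translating the layers on which $g$ depends, we see that
$\hel(W^{\ell,v+e},W^{\ell,v})$ does not depend on $\ell,v,e$. Therefore
$\av{\hel(W^{\ell,v},W^{\ell,0})}\leq C|v|_1^2B/q$. Now go from $W_\eta$ to $W$
through $W^{\ell,v}_{n,n'}$, $W^{\ell,0}_{n,n'}$ and $W^{0,0}_{n+\ell,n'}$.
Apply Lemmas \ref{blank} and \ref{pattern}, and recall that $v=0$ when $\eta$
is straight.
\end{proof}

\begin{lemma}\label{delta}
$\delta\leq C\big(1/\log(1/q)+\rho\big)B$.
\end{lemma}
\begin{proof}
Fix $n,n'$, let $\gamma$ be $\sigma$ or $\emptyset$, and let
$L=n+\ell(\gamma)+n'$. If $\gamma=\sigma$, decompose $Z_L$ according to the
piece that covers layer $n$. If $\gamma=\emptyset$, decompose it according to
the piece that straddles level $n$, if there is one. In both cases $U(L)W$ is a
combination of densities with total weight $U(L)$, in which $W_\gamma$ has
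weight at least $1/8$. Hence
\begin{equation}\label{mix}
W_\gamma-W=-\sum_{\pi\neq\sigma}\sum_{n_1}r(\pi,n_1)\,(W_{n_1,\pi,n_1'}-W),
\qquad0\leq r(\pi,n_1)\leq8\pp(\pi).
\end{equation}
Here $n_1+\ell(\pi)+n_1'=L$, and $0\leq n-n_1<\ell(\pi)$.

Let $\mathcal N(F):=\EE[F^2/(W+|F|)]$. This functional is even and convex, it
vanishes at zero, and $\mathcal N(F+G)\leq2\mathcal N(F)+2\mathcal N(G)$. For a
density $F$, $\mathcal N(F-W)$ and $\hel(F,W)$ are comparable up to absolute
constants. We treat the two kinds of pieces in \eqref{mix} separately.

{\bf The pieces in $\cS$.} By Lemma \ref{Lsmall}, their coefficients add up to
at most $\bar q:=Cq$. By convexity, their sum has $\mathcal N$ at most
$\sum(r/\bar q)\,\mathcal N(\bar q(W_\pi-W))$. Considering separately
$|x|\leq\bar q^{-1/2}$ and $x>\bar q^{-1/2}$, one checks that
\[
\frac{\bar qx^2}{1+\bar q|x|}\leq\frac{C\varphi(x)}{\log(1/q)},\qquad x\geq-1.
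\]
This gives the bound $C\sum rD_\pi(n_1,n_1')/\log(1/q)$.

{\bf The pieces in $\cL$.} We use the identity
\[
\pp(\pi)(W_\pi-W)=\bar\pp(\pi)(\tilde W_\pi-W)-(1-\tau)\bar\pp(\pi)(W_\eta-W).
\]
By Lemma \ref{Lsmall}, the absolute values of the resulting coefficients add up
to at most one. Also $\hel(\tilde W_\pi,W)\leq3(\tilde O_\pi+O_\eta+h_\eta)$.
So convexity gives the bound
$C\sum\bar\pp(\pi)(\tilde O_\pi+O_\eta+h_\eta)(n_1,n_1')$.

Now average over $(n,n')$. Each triple $(n_1,\pi,n_1')$ occurs for at most
$\ell(\pi)$ values of $n$, and
$z^{n+n'}U(n)U(n')\leq8z^{\ell(\pi)}z^{n_1+n_1'}U(n_1)U(n_1')$. The first part
gives $CX/\log(1/q)$. The second gives $C\rho B$, by Lemmas \ref{Lsmall},
\ref{pattern} and \ref{hbound}.
\end{proof}

\begin{lemma}\label{loops}
$\sum_{\pi\in\cL}|\pi|\,\pp(\pi)\,|\av{u_\pi}|\leq C\epsilon_0B$.
\end{lemma}
\begin{proof}
{\bf Upper bound on $u_\pi$.} Let $W^+:=\max(W,W_\eta/2)$. By \eqref{udef},
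$u_\pi=\EE[W_\pi\log(W/W^0)]$. Therefore
\[
\tau u_\pi\leq\EE[\tilde W_\pi\log(W^+/W^0)]-(1-\tau)\EE[W_\eta\log(W^+/W^0)].
\]
The first term is at most $\tilde O_\pi+\EE W^+-1$, and
$\EE W^+-1=\EE(W_\eta/2-W)_+\leq Ch_\eta$. For the second, use $O_\eta\geq0$,
$\EE W^+\geq1$ and $W_\eta\leq2W^+$ to get
\[
-\EE[W_\eta\log(W^+/W^0)]\leq\EE[W^+\varphi(W_\eta/W^+-1)]\leq Ch_\eta.
\]
Thus $\pp(\pi)u_\pi\leq C\bar\pp(\pi)(\tilde O_\pi+h_\eta)$.

{\bf Lower bound on $u_\pi$.} Since $N_\pi\geq N_\eta$, planting $\pi$ makes
$w$ stochastically larger than planting $\eta$ does. As $W$ is increasing in
$w$, \eqref{udef} gives $u_\pi\geq u_\eta\geq-D_\eta$. By \eqref{saw} and
\eqref{KH}, $D_\eta\leq C|\eta|\log(2d/q)\,h_\eta$.

The factor $\tau$ absorbs this logarithm. Indeed, $\pi$ visits some site of
$\eta$ at least twice, so
$\tau=\EE[\zeta_\eta\chi]\leq e^\lambda\EE[\xi_0w_0]$. Also
$w_0\log(1/q)=w_0\log\xi_0+w_0\log(1/w_0)\leq\log_+\xi_0+1/e$. Hence
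$\tau\log(1/q)\leq e^\lambda(s+1)$, and
\[
-\pp(\pi)u_\pi\leq C\bar\pp(\pi)\,|\eta|\big(\log2d+e^\lambda(s+1)\big)h_\eta.
\]
By Lemmas \ref{Lsmall}, \ref{pattern} and \ref{hbound}, the sum in the
statement is at most $C\rho(\log2d+e^\lambda(s+1))B$. By \eqref{hyp}, this is
at most $C\epsilon_0B$.
\end{proof}

We can now finish the proof of Proposition \ref{sign}. We split its sum into
three parts.

For $\pi=\sigma$ we have $a-\frac12=\frac12-b'/m\in[-\frac34,-\frac14]$, and
$D_\sigma\leq Ch_\sigma$ by \eqref{KH}. This term is at most
$-\av{O_\sigma}/16+C\delta$.

For $\pi\in\cS$ we have $I(\pi)=m|\pi|$ and $|\pi|\geq2\ell(\pi)$. So
$\ell(\pi)/4\leq a(\pi)-\frac12\leq|\pi|$. By Lemmas \ref{Lsmall} and
\ref{pattern}, these terms add up to at most $-X/4+CqB$.

The terms with $\pi\in\cL$ add up to at most $C\epsilon_0B$, by Lemma
\ref{loops}.

The total is at most $-B/16+C\delta+C\epsilon_0B$. By Lemma \ref{delta}, this
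is nonpositive when $\epsilon_0$ is small. \hfill$\Box$

\section{The transition in high dimensions.}\label{high}
In this section $o(1)$ refers to $d\to\infty$ with $\lambda$ and $\epsilon$
fixed. It is uniform in the law of $V$.

\subsection{Proof of Theorem \ref{T2}B}
Since $m_j\geq q^j$, we have
\[
-\log\pp(\pi)\leq\ell(\pi)\log(1/p_0)+(|\pi|-\ell(\pi))\log(2d/q).
\]
Lemma \ref{Lhigh} then gives, for every potential of mass $\lambda$,
\begin{equation}\label{Hfine}
H(\pp)\leq\Big(\frac q{(1-q)^2}+\frac Cd\Big)\log\frac{Cd}q.
\end{equation}
Under the hypotheses, $q\log d\leq s\leq2\log\log d$, so $q=o(1)$. Thus
$H(\pp)\leq(1+o(1))q\log d<s$, and Proposition \ref{crit}(ii) applies.
\hfill$\Box$

\subsection{Proof of Theorem \ref{T2}A}
Treating separately $q\leq\epsilon/6$ and $q>\epsilon/6$, we see that for
large $d$ the hypothesis implies
\begin{equation}\label{splus}
s^+\leq(1-\epsilon/2)\,q(1-q)^3\log d.
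\end{equation}
Set $k:=\lceil(\log d)^4\rceil$, $\theta:=\epsilon/(4\log d)$ and $D:=2d-2$.

Let $\gamma$ be the concatenation of i.i.d.\ pieces $\pi_1,\pi_2,\dots$ with
law $\pp$. We call it the {\it spine}. Given $\gamma$, tilt each $w_y$
independently by $w_y^{N_\gamma(y)}$, and write $\hat\EE$ for the joint
expectation. Let $L_i$ be the span of the first $i$ pieces. Let $\hat Z_N$ be
the conditional expectation of $Z_{L_N}$, given the spine and the potential on
it. By Jensen's inequality,
\[
\EE Z_L^{1+\theta/3}=\sum_{N\leq L}\hat\EE\big[Z_{L_N}^{\theta/3};L_N=L\big]
\leq\sum_{N\leq L}\hat\EE\hat Z_N^{\theta/3}.
\]
It is enough to prove that $\sup_N\hat\EE\hat Z_N^{\theta/3}<\infty$. Indeed,
we then have $J(L)\leq(3/\theta)\log\EE W_L^{1+\theta/3}=O(\log L)$, and
Proposition \ref{crit}(i) excludes strong disorder.

The variable $\hat Z_N$ is a sum over bridges $\gamma'$ of span $L_N$. A piece
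$\pi'$ of $\gamma'$ has weight $\pp(\pi')$ if it has no site in common with the
spine. In general its weight is at most
$\pp^*(\pi')\prod_{y\in\pi'\cap\gamma}\xi_y$.

\medskip
{\bf Coarse graining.} Call an index $i\in\{0,\dots,N\}$ {\it common} if the
decomposition of $\gamma'$ into pieces has a break at level $L_i$. In
particular, $0$ and $N$ are common. Let $t\le N$ be the largest index such that
$\gamma'$ meets $\pi_t$. Let $r$ be the smallest common index $\geq t$, and $l$
the largest common index $\leq\max(t-k-1,0)$. Repeat the construction with the
pieces $\pi_1,\dots,\pi_l$, and stop when no meeting is left.

This produces a list of triples $(l_j,t_j,r_j)$. We number them in increasing
order, so that $r_{j-1}\leq l_j$, with $r_0:=0$. The $j$-th {\it window}
consists of the layers used by $\pi_{l_j+1},\dots,\pi_{r_j}$. All meetings
occur in the windows. A window is {\it regular} if $t_j>k$, and only the first
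window can fail to be regular. Put $i_j:=r_j-l_j-k-1$ for a regular window, and
$i_1:=r_1-t_1$ otherwise. At least $i_j$ indices in the window are not common.
So the pieces of $\gamma'$ in it satisfy $\sum(\ell(\pi')-1)\geq i_j$.

Fix a list, and let $T$ be the part of $\hat Z_N$ that comes from the bridges
$\gamma'$ with this list. Let $K_j$ be the number of kinks among the $\pi_i$
with $r_{j-1}<i<t_j$, and let $v_j$ be the sum of their transversal steps.
Given $K_j$, the law of $v_j$ is $\nu_{K_j}$, where $\nu_n$ is the $n$-step law
of simple random walk on $\ZZ^{d-1}$. For a constant $C_1$, let
\[
G(\pi_i):=e^{C_1|\pi_i|/k^2}\prod_{y\in\pi_i}\max(1,\xi_y),\qquad
G_j:=\prod_{l_j<i\leq r_j}G(\pi_i).
\]
We claim that, if $C_1$ is large enough,
\begin{equation}\label{Tprime}
T':=T\Big/\prod_j\big(k^4d^{-i_j}G_j\,\nu_{K_j}(v_j)\big)
\quad\text{satisfies}\quad\hat\EE T'\leq1.
\end{equation}
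Let $n_j$ and $n_j'$ be the lengths of the parts of $\gamma$ and $\gamma'$ in
the $j$-th window. Then
\[
T'\leq\sum_{\gamma'}\ \prod_{\pi'\text{ outside}}\pp(\pi')
\prod_{\pi'\text{ inside}}\pp^*(\pi')d^{\ell(\pi')-1}
\prod_j\frac{1_{\{\gamma'\text{ meets }\pi_{t_j}\}}}
{k^4e^{C_1n_j/k^2}\nu_{K_j}(v_j)}.
\]
Here ``inside'' and ``outside'' refer to the windows, and the sum is over the
bridges of span $L_N$ that have breaks at all the levels $L_{l_j},L_{r_j}$.

Condition on all the pieces of the spine, except for the directions of the
kinks counted by the $K_j$. Fix $\gamma'$ and $v_1,\dots,v_{j-1}$. Then at most
$n_jn_j'\leq k^4e^{(n_j+n_j')/k^2}$ values of $v_j$ make $\gamma'$ meet
$\pi_{t_j}$. We integrate out the $v_j$, starting from the last one. The final
product is then replaced by at most $\prod_je^{(n_j'-(C_1-1)n_j)/k^2}$. By
Lemma \ref{Lhigh},
$\sum_\pi\pp^*(\pi)d^{\ell(\pi)-1}e^{|\pi|/k^2}\leq1+C/k^2$. So the sum over
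$\gamma'$ gives a factor at most $e^{Cn_j/k^2}$ in the $j$-th window, and a
factor at most one on each stretch outside the windows. This proves
\eqref{Tprime}, with $C_1=C+1$.

Let $\Gamma:=\hat\EE G(\pi_1)^\theta$. Let $R(u)$ be the expectation of
$\nu_K(v)^\theta$, where $K$ and $v$ are formed as above from $u$ i.i.d.\
pieces. H\"older's inequality, \eqref{Tprime} and independence give
\begin{equation}\label{Holder}
\hat\EE T^{\theta/3}\leq\prod_j\Big(k^{4\theta}d^{-\theta i_j}\,
\Gamma^{r_j-l_j}R(t_j-r_{j-1}-1)\Big)^{1/3}.
\end{equation}

{\bf Estimate on $\Gamma$.} We have
$\Gamma-1\leq\theta\,\hat\EE[G^\theta\log G]$. Since $\xi\leq(\log d)^2$, we
also have $\log G(\pi)\leq C|\pi|\log\log d$ and
$G(\pi)^\theta\leq e^{o(1)|\pi|}$. Given a flat piece of length $n$, the mean
of $\log G$ is $n(s^++C_1/k^2)$. So Lemma \ref{Lhigh} gives
\[
\Gamma-1\leq\theta\Big((1+o(1))\frac{s^+}{(1-q)^2}+\frac C{k^2}\Big)=o(1).
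\]

{\bf Estimate on $R$.} The sum $\sum_x\nu_n(x)^{1+\theta}$ is nonincreasing in
$n$, so $R$ is nonincreasing. To reach $x$, the walk must make $|x|_1$
prescribed steps at distinct times. Hence $\nu_n(x)\leq(k/D)^{|x|_1}$ for
$n\leq k$. Also $|v|_1\geq K-2K'$, where $K'$ counts the steps along an axis
that has already been used. When $K\leq k$, each step has conditional
probability at most $2k/D$ of being such a step. Since $D^{2\theta}\leq C$, it
follows that
\[
\hat\EE[\nu_K(v)^\theta\,|\,K]\leq(k/D)^{\theta K}(1+Ck/D)^k
\leq2(k/D)^{\theta K}.
\]
A piece is a kink with probability $p_0q(1-1/d)\geq(1-o(1))q(1-q)$. Moreover,
$1-(k/D)^\theta\geq(1-\epsilon/8-o(1))\,\theta\log d$. So for large $d$,
\[
R(k)\leq2\exp\big(-(1-\epsilon/4)\,k\,q(1-q)\,\theta\log d\big).
\]
Together with \eqref{splus}, this gives
\begin{equation}\label{gain}
\Gamma^kR(k)\leq Ce^{-ckq}\leq Ce^{-c(\log d)^2},\qquad c=c(\lambda,\epsilon)>0.
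\end{equation}

For $u>d^3$ we use a different bound. Fourier inversion and the inequality
$\cos x\leq1-2x^2/\pi^2$ on $[-\pi,\pi]$ give
$\max_x\nu_n(x)\leq2(d/n)^{(d-1)/2}$. By Chernoff's bound, $K\geq u^{5/6}$
except on an event of probability at most $e^{-\sqrt u}$. Hence, for large $d$,
\begin{equation}\label{far}
R(u)\leq2u^{-\theta(d-1)/4}+e^{-\sqrt u}\leq3u^{-3\sqrt d},\qquad u>d^3.
\end{equation}

{\bf Summation over the lists.} Given $r_{j-1}$, a regular window is specified
by $u=t_j-r_{j-1}-1\geq k$, by $i=i_j$, and by one of at most $i+1$ choices of
$r_j$. Recall that $d^{-\theta}=e^{-\epsilon/4}$, while $\Gamma$ and $k^\theta$
are $1+o(1)$. By \eqref{gain} and \eqref{far}, the corresponding factors in
\eqref{Holder} add up to at most
\[
C_\epsilon\,\Gamma^{k/3}\sum_{u\geq k}R(u)^{1/3}
\leq C_\epsilon\Big(d^3e^{-c(\log d)^2/3}+e^k\sum_{u>d^3}u^{-\sqrt d}\Big)
\leq\frac12,
\]
for large $d$. The factors for an irregular first window have a finite sum,
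which does not depend on $N$. The empty list has $T\leq1$. Since
$\hat Z_N^{\theta/3}\leq\sum_{\text{lists}}T^{\theta/3}$, we conclude that
$\sup_N\hat\EE\hat Z_N^{\theta/3}<\infty$. \hfill$\Box$

\subsection{Proof of Theorem \ref{T3}}
As $\beta\to\infty$, we have $\xi\to0$ a.s.\ on
$\{\omega>\operatorname{essinf}\omega\}$, while $\xi\geq1$ on the complement.
By bounded convergence, $s^+-s=\EE[\xi\log(1/\xi);\xi<1]\to0$.

A. The function $s(\beta)$ is positive and increasing on $(0,\infty)$, and
$q(\beta)\downarrow0$. So $s/q$ increases continuously from $0$ to $\infty$.
Define $\beta_\pm$ by $s/q=(1\pm\epsilon)\log d$. Then $\beta_\pm\to\infty$ as
$d\to\infty$. Hence $q(\beta_\pm)\geq(\log d)^{-2}$ for large $d$, and
$s^+(\beta_-)/s(\beta_-)\to1$. Theorems \ref{T1} and \ref{T2} give
$\beta_-\leq\beta_c\leq\beta_+$, and $\epsilon$ is arbitrary.

B. For all $\beta$ we have $q\geq e^{-\lambda}p$ and $\xi\leq1/p$. In the first
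case this gives $s^+\leq\log\log d\leq q\log d/(1+\epsilon)$, and Theorem
\ref{T2}A applies for every $\beta$.

In the second case, let $\beta\to\infty$. Then $q\to e^{-\lambda}p$ and
$s\to\log(1/p)\in(0,\infty]$. If $p=0$, then $H(\pp)$ stays bounded, by
\eqref{Hcrude} and Lemma \ref{Lhigh}. If $p>0$, then
$\log(1/p)\geq(1-o(1))\log\log d$, and \eqref{Hfine} gives
\[
\limsup_{\beta\to\infty}H(\pp)\leq(1-\epsilon+o(1))\log\log d+\frac Cd\log\frac1p
<\log\frac1p.
\]
In both situations $s>H(\pp)$ for large $\beta$. By Proposition
\ref{crit}(ii), the disorder is then strong. \hfill$\Box$

\end{document}
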